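# A short proof of the classification of Gorenstein matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasoń and Michałek classified the matroids whose independence polytope or base polytope is Gorenstein. We give a short proof of both classifications. A crossing family of sets defines a polytope directly, and one identity for its tight sets yields both the integrality of this polytope and the basis exchange axiom. Beyond elementary matroid theory, the proof uses only Edmonds' inequality description of matroid polytopes.

## 1. The theorems, and what is new

Let $M$ be a matroid on $E$ with rank function $r$. Its independence polytope $P(M)$ and its base polytope $B(M)$ are the convex hulls of the indicator vectors $\chi_I$ of its independent sets and of its bases. We write $x(A)=\sum_{e\in A}x_e$, and $\kappa(M)$ for the number of components of $M$. A one-element matroid is connected, and "disconnected" means $\kappa\ge2$.

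A lattice polytope $P$ is *$\delta$-Gorenstein with centre $w$* if $w$ is a lattice point of $\delta P$ at lattice distance one from every facet of $\delta P$, measured in the affine hull. It is *Gorenstein* if this holds for some positive integer $\delta$. Matroid polytopes have the integer decomposition property, so for them this is the definition used in [LM].

A point is $\delta$-Gorenstein for every $\delta$, and no other $0/1$-polytope has a lattice point in its relative interior. We therefore **fix an integer $\delta\ge2$**. All congruences are modulo $\delta$.

### The two classes of matroids

A family of subsets of a nonempty finite set $E$ is *intersecting* if it contains $A\cap B$ and $A\cup B$ whenever it contains $A,B$ with $A\cap B\neq\emptyset$. Two sets *cross* if $A\cap B\ne\emptyset$ and $A\cup B\ne E$. A family is *crossing* if it contains the intersection and the union of any two members that cross.

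An **$F_\delta$-family** is an intersecting family $\mathcal F$ that contains all singletons and satisfies $|F|\equiv1$ for all $F\in\mathcal F$. The independent sets of the **$F_\delta$-matroid** $M_{\mathcal F}$ are the sets $I$ with
$$\delta|I\cap F|\le(\delta-1)|F|+1\qquad\text{for all }F\in\mathcal F.\tag{1}$$

A **$G'_\delta$-family** is a crossing family $\mathcal G$ that contains all singletons and satisfies two further conditions:

- $|E|\equiv0$, and $|G|\equiv1$ for all $G\in\mathcal G$;
- for each $e\in E$, the maximal members avoiding $e$ partition $E-e$ into exactly $\delta-1$ sets.

The independent sets of the **$G'_\delta$-matroid** $M_{\mathcal G}$ are the sets $I$ with
$$\delta|I\cap D|\le(\delta-1)|D|+k\qquad\text{whenever }D=G_1\cap\dots\cap G_k,\ \ G_i\in\mathcal G,\ \ k\ge0.\tag{2}$$
The intersection of no sets is $E$. We prove below that (1) and (2) do define matroids.

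The *$s$-blow-up* of a loopless matroid replaces every element by $s$ parallel copies. An *$s$-ear* is an $s$-element set $A$ such that every circuit contains $A$ or is disjoint from $A$. *Contracting the ear* means contracting all but one of its elements. An ear $A$ of a connected matroid $M$ is *good* if $M/A$ is disconnected.

**Theorem A** ([LM, Theorem 1.1]). *$P(M)$ is $\delta$-Gorenstein if and only if $M$ is a direct sum of loops and $(\delta-1)$-blow-ups of connected $F_\delta$-matroids.*

**Theorem B** ([LM, Theorem 1.2]). *$B(M)$ is $\delta$-Gorenstein if and only if $M$ is a direct sum of loops, coloops, and $G'_\delta$-matroids with some good $(\delta-1)$-ears contracted.*

Contracting a $1$-ear does nothing, so for $\delta=2$ the summands are loops, coloops and $G'_2$-matroids.

**Agreement with the definitions in [LM].** There the two matroids are specified by their circuits, which are the minimal sets violating (1) or (2). Condition (2) is imposed only for $D\neq\emptyset$ and the least possible $k$, which is equivalent.

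For $\delta=2$, our partition condition says that every set $E-e$ belongs to $\mathcal G$. The $G'_2$-families of [LM] are exactly ours with $|E|\ge4$ and with the sets $E-e$ removed. The removal does not change the matroid: appending $E-e$ to $G_1,\dots,G_k$ raises $k$ by one and removes at most one element from $D$, so it only weakens (2).

Our definition also allows $|E|=2$, which gives $U_{1,2}$. The literal definition in [LM] misses this case. It must be included, because the segment $B(U_{1,2})$ is $2$-Gorenstein.

### Previous work

Herzog and Hibi [HH1] raised the classification problem for discrete polymatroids and gave a numerical criterion for independence polytopes. They later classified the reflexive ones [HH2]. Uniform matroids are treated in [DH], graphic matroids in [HLMMV, K], and lattice path matroids in [BKV].

The only proof of Theorems A and B that I know of is the original one [LM]. It starts from the descriptions of the facets of $P(M)$ and $B(M)$ by connected flats and by flacets. Its main work is to build a matroid from a family and then compute its ranks and its connected flats or flacets. For $F_\delta$-families this takes a structural induction. For base polytopes it takes a chain of nine lemmas and claims [LM, §5.2]. These include two successive submodular extensions of the prescribed ranks, the first proved by a covering argument in an auxiliary bipartite graph. The chain is then adapted to $\delta=2$.

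### What is new

The contribution of this paper is the proof. We construct the polytope first and read off the matroid from it.

- To show that a lattice polytope is Gorenstein, it suffices to define it by integral inequalities that all have slack one at a lattice point. We never need to know which of them are facets. This removes the facet descriptions and the determination of connected flats and flacets.
- The single identity (4) below replaces both submodular extensions, the covering argument, the rank formula and the structural induction.
- One integrality lemma serves both theorems, and $\delta=2$ needs no separate construction.

The slack function $c$ and the reduction by ears are ideas from [LM]. Uncrossing tight sets is a classical technique; see Edmonds [E], Edmonds–Giles [EG], Fujishige [F] and Frank–Tardos [FT]. The integrality and exchange statements below are instances of that theory, and the sets $D_u$ are its usual dependence sets. We prove everything we need from it, and we use no result of [LM].

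## 2. Standard facts

Edmonds' theorem [E] states that
$$P(M)=\{x\ge0: x(A)\le r(A)\text{ for all }A\subseteq E\},$$
$$B(M)=\{x: x(E)=r(E),\ x(A)\le r(A)\text{ for all }A\subseteq E\}.$$

Both polytopes turn direct sums into products. The facets of a product come from the facets of its factors, so a product is $\delta$-Gorenstein exactly when all its factors are. A loop contributes a point to $P(M)$, and a loop or coloop contributes a point to $B(M)$. Hence it suffices to prove Theorem A for connected loopless matroids, and Theorem B for connected matroids with at least two elements.

If $e\neq f$ lie in a common circuit, then $\chi_e-\chi_f$ is a difference of two vertices of $B(M)$. It follows that $\dim B(M)=|E|-\kappa(M)$. Also $B(M^*)=\chi_E-B(M)$, so duality preserves the $\delta$-Gorenstein property and replaces a centre $w$ by $\delta\chi_E-w$.

We use the definition of a centre in two ways. Let $\Lambda$ be the set of lattice points in the affine hull of $\delta P$, and let $w\in\Lambda$.

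- **(C1)** Suppose that $\delta P$ is cut out of its affine hull by inequalities $h\ge0$, where each $h$ is an affine function with integer coefficients and $h(w)=1$. Then $w$ is a centre. Redundant inequalities are allowed.
- **(C2)** Suppose that $w$ is a centre, and $h$ is an affine function with $h\ge0$ on $\delta P$ and $h(\Lambda)=\mathbb Z$. Then $h(w)\ge1$, since $w$ is in the relative interior. Equality holds if $h$ defines a facet.

## 3. The polytope of a crossing family

Let $\mathcal C$ be a crossing family on $E$. Let $w\in\mathbb Z^E$ satisfy $w(E)\equiv0$ and $w(C)\equiv-1$ for all $C\in\mathcal C$. Define
$$Q=Q(\mathcal C,w)=\{x\in\mathbb R^E:\ \delta x(E)=w(E),\ \ \delta x(C)\le w(C)+1\text{ for all }C\in\mathcal C\}.$$

Suppose that $C_1,\dots,C_k\in\mathcal C$ have pairwise disjoint complements, where $k\ge0$. Their intersection $D$ satisfies $\chi_D=\sum_i\chi_{C_i}-(k-1)\chi_E$. Therefore
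$$\delta x(D)\le w(D)+k\quad\text{for all }x\in Q,\qquad\text{and}\qquad w(D)+k\equiv0.\tag{3}$$

Fix $x\in Q$, and call $C\in\mathcal C$ *tight* if its slack $s(C)=w(C)+1-\delta x(C)$ is zero. Equality holds in (3) if all the $C_i$ are tight. The function $s$ is nonnegative on $\mathcal C$ and satisfies $s(A\cap B)+s(A\cup B)=s(A)+s(B)$, so the tight sets form a crossing family. Hence, for every $u\in E$:

> **(T)** The maximal tight sets avoiding $u$ are pairwise disjoint. The minimal tight sets containing $u$ have pairwise disjoint complements.

Indeed, otherwise two of them would cross, and their union would contradict maximality or their intersection would contradict minimality.

Let $D_u$ be the intersection of all tight sets containing $u$. It is also the intersection of the minimal ones; let $k_u$ be their number. By (T) and (3),
$$\boxed{\ \delta x(D_u)=w(D_u)+k_u\in\delta\mathbb Z.\ }\tag{4}$$

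**Lemma 1.** *If $Q$ is bounded, then it is a lattice polytope of dimension $|E|-1$, and it is $\delta$-Gorenstein with centre $w$.*

*Proof.* Let $x$ be a vertex, and let $v\in D_u-u$. Then $D_v\subseteq D_u$. If $D_v=D_u$, then $u$ and $v$ lie in the same tight sets, so $x\pm\varepsilon(\chi_u-\chi_v)\in Q$ for small $\varepsilon>0$. This is impossible at a vertex, so $D_v\subsetneq D_u$. By (4) and induction on $|D_u|$, every coordinate
$$x_u=x(D_u)-\sum_{v\in D_u-u}x_v$$
is an integer.

The point $w/\delta$ satisfies the defining equation and has slack one in every inequality. This gives the dimension, and (C1) shows that $w$ is a centre. ∎

## 4. Base polytopes

### From families to matroids

**Proposition 2.** *Let $\mathcal G$ be a $G'_\delta$-family and $w=(\delta-1)\chi_E$. Then $M_{\mathcal G}$ is a connected matroid, and $B(M_{\mathcal G})=Q(\mathcal G,w)$. This polytope is $\delta$-Gorenstein.*

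*Proof.* The congruences of Section 3 hold because $w(A)\equiv-|A|$. Let $x\in Q=Q(\mathcal G,w)$. The inequality for $\{e\}$ says $x_e\le1$. Adding the inequalities for the $\delta-1$ members that partition $E-e$ gives
$$\delta x(E-e)\le w(E-e)+\delta-1=\delta x(E),$$
so $x_e\ge0$. By Lemma 1, $Q$ is a $\delta$-Gorenstein $0/1$-polytope. Let $\mathcal B=\{B:\chi_B\in Q\}$, which is nonempty, and let $\mathcal I$ be the family of sets satisfying (2).

First, $\mathcal B\subseteq\mathcal I$. It suffices to check (2) when $D\ne\emptyset$ and $k$ is least possible. Then no two of the $G_i$ cross, since they could be replaced by their intersection. So their complements are pairwise disjoint, and (3) applies.

Next we prove an exchange property:

> If $B\in\mathcal B$, $I\in\mathcal I$ and $u\in I\setminus B$, then $B+u-v\in\mathcal B$ for some $v\in B\setminus I$.

Take $x=\chi_B$. By (4) and (2),
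$$\delta|B\cap D_u|=w(D_u)+k_u\ge\delta|I\cap D_u|.$$
Since $D_u$ contains $u\in I\setminus B$, it also contains some $v\in B\setminus I$. Passing to $B+u-v$ lowers the slack only of members that contain $u$ but not $v$, and lowers it by $\delta$. These members are not tight, because $v\in D_u$. Their slacks are thus positive multiples of $\delta$, so $B+u-v\in\mathcal B$.

For $I\in\mathcal B$, this property is the basis exchange axiom for the complements of the members of $\mathcal B$. By duality, $\mathcal B$ is the family of bases of a matroid. For arbitrary $I\in\mathcal I$, repeated exchange produces a basis containing $I$. Since $\mathcal I$ contains $\mathcal B$ and is closed under taking subsets, it is the family of independent sets of this matroid. The matroid is connected because $\dim Q=|E|-1$. ∎

### From matroids to families

We need a classical fact of Tutte [T]. We include its usual proof.

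**Lemma 3.** *If $M$ is connected and $|E|\ge2$, then for each $e$ at least one of $M\setminus e$ and $M/e$ is connected.*

*Proof.* Otherwise there are partitions $E-e=X\sqcup Y=X'\sqcup Y'$ into nonempty sets with $r(X)+r(Y)=r(E)$ and $r(X'+e)+r(Y'+e)=r(E)+1$. After swapping $X'$ and $Y'$ if necessary, both $S=X\cap X'$ and $T=Y\cap Y'$ are nonempty. Submodularity for the pairs $X,X'+e$ and $Y,Y'+e$ gives
$$r(S)+r(E\setminus T)+r(T)+r(E\setminus S)\le2r(E)+1.$$
So $S$ or $T$ separates $M$, a contradiction. ∎

**Proposition 4.** *Let $M$ be connected with $|E|\ge2$, and let $B(M)$ be $\delta$-Gorenstein with centre $w$.*

*(a) For each $e$ we have $\kappa(M\setminus e)=w_e$ and $\kappa(M/e)=\delta-w_e$. Consequently $w_e\in\{1,\delta-1\}$.*

*(b) If $w=(\delta-1)\chi_E$, then $M$ is a $G'_\delta$-matroid.*

*Proof.* Put
$$c(A)=\delta r(A)-w(A),\qquad\mathcal G=\{A\subseteq E:c(A)=1\}.$$
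The function $c$ is submodular, and $c(\emptyset)=c(E)=0$. For $\emptyset\ne A\ne E$, (C2) gives $c(A)\ge1$, with equality if $x(A)\le r(A)$ defines a facet.

If $G,H\in\mathcal G$ cross, then $c(G\cap H)+c(G\cup H)\le2$ and both terms are at least one. So $\mathcal G$ is a crossing family. The congruences of Section 3 hold by the definition of $c$, and Edmonds' theorem gives $B(M)=Q(\mathcal G,w)$. Moreover, $M|G$ is connected for each $G\in\mathcal G$, because $c(G)=1$ is the sum of the values of $c$ on its components.

Fix $e$, and choose a basis $B$ avoiding $e$. For $u\ne e$ and every $\varepsilon>0$, the point $\chi_B+\varepsilon(\chi_u-\chi_e)$ has a negative coordinate, so it lies outside $Q(\mathcal G,w)$. Hence some set that is tight at $\chi_B$ contains $u$ and avoids $e$. By (T), the maximal tight sets avoiding $e$ form a partition $G_1,\dots,G_k$ of $E-e$. Tightness means $r(G_i)=|B\cap G_i|$, so
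$$\sum_i r(G_i)=|B|=r(E-e).$$
All members of $\mathcal G$ are connected. Therefore the $G_i$ are the components of $M\setminus e$, and they are also the maximal members of $\mathcal G$ avoiding $e$. Their number is
$$k=\sum_i c(G_i)=c(E-e)=w_e.$$

This proves the first equality in (a). The second follows by duality, and Lemma 3 then gives $w_e\in\{1,\delta-1\}$.

In case (b), we have $c(\{e\})=1$ for every $e$, and the congruences become $|E|\equiv0$ and $|G|\equiv1$. We have just verified the partition condition. So $\mathcal G$ is a $G'_\delta$-family. By Proposition 2, $B(M)=Q(\mathcal G,w)=B(M_{\mathcal G})$, and hence $M=M_{\mathcal G}$. ∎

For $\delta=2$, part (a) forces $w=\chi_E$, so Propositions 2 and 4 already prove Theorem B.

### Ears

Now let $\delta>2$. In a connected matroid with at least two elements, an ear is a set of pairwise parallel elements of the dual. Contracting the ear deletes all but one of them from the dual. The ear is good if deleting all of them disconnects the dual.

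Adding or deleting a parallel copy of an element does not change the number of components. This has three consequences.

- Contracting an ear, or replacing an element by an ear, preserves connectivity.
- A good ear is a whole parallel class of the dual, so distinct good ears are disjoint.
- Contracting an ear does not affect whether an ear disjoint from it is good.

**Lemma 5.** *Let $A$ be a good $(\delta-1)$-ear of a connected matroid $M'$, and let $M$ arise by contracting this ear to an element $e$. Then $B(M)$ is $\delta$-Gorenstein if and only if $B(M')$ is. A centre of $B(M)$ gives a centre of $B(M')$ that equals $\delta-1$ on $A$ and is unchanged elsewhere.*

*Proof.* We work with the duals $N$ and $N'$, on ground sets $E$ and $E'$. Both are connected, $N'$ arises from $N$ by replacing $e$ with the parallel elements $A$, and $N\setminus e$ is disconnected. Let $\pi:\mathbb R^{E'}\to\mathbb R^E$ replace the coordinates in $A$ by their sum. Then
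$$B(N')=\{x:\ \pi(x)\in B(N),\ \ x_a\ge0\text{ for all }a\in A\}.\tag{5}$$
The inclusion $\subseteq$ is clear. For $\supseteq$, write $\pi(x)$ as a convex combination of bases, and divide the weight of each basis containing $e$ among its copies in proportion to the $x_a$.

Each facet of $B(N)$ is given by an inequality $y(S)\le r_N(S)$ with $\emptyset\ne S\ne E$. Under $\pi$ it pulls back to $x(S')\le r_N(S)$ with $\emptyset\ne S'\ne E'$.

Suppose that $w$ is a centre of $B(N)$. Since $N\setminus e$ is disconnected, Proposition 4(a) gives $w_e=\delta-1$. Let $w'$ equal $1$ on $A$ and agree with $w$ elsewhere. Then $\pi(w')=w$, so all the pulled-back facet inequalities of $\delta B(N)$ have slack one at $w'$. So do the inequalities $x_a\ge0$. By (5) and (C1), $w'$ is a centre of $B(N')$. Dualizing gives the stated centre of $B(M')$.

Conversely, suppose that $w'$ is a centre of $B(N')$. The face $y_e=0$ of $B(N)$ is $B(N\setminus e)$, which has dimension at most $|E|-3$. So $y_e>0$ on the relative interior of every facet of $B(N)$. By (5), the fibres of $B(N')$ over such points are simplices of dimension $|A|-1$. The preimage of a facet therefore has dimension $(|E|-2)+(|A|-1)=|E'|-2$, and is a facet of $B(N')$. By (C2),
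$$\delta r_N(S)-\pi(w')(S)=\delta r_N(S)-w'(S')=1$$
for every facet-defining set $S$. By (C1), $\pi(w')$ is a centre of $B(N)$. ∎

*Proof of Theorem B for $\delta>2$.* A $G'_\delta$-matroid has a $\delta$-Gorenstein base polytope by Proposition 2. By Lemma 5, this persists when good $(\delta-1)$-ears are contracted one at a time.

Conversely, let $M$ be connected with $|E|\ge2$, and let $B(M)$ have centre $w$. By Proposition 4(a), each $w_e$ is $1$ or $\delta-1$, and $M/e$ is disconnected if $w_e=1$. In that case, replace $e$ by a $(\delta-1)$-ear $A$ to obtain $M'$. The ear is good, because $M'/A=M/e$. By Lemma 5, $B(M')$ has a centre with one fewer coordinate equal to $1$.

Repeat until all coordinates of the centre equal $\delta-1$. The ears introduced are disjoint and remain good. The final matroid is a $G'_\delta$-matroid by Proposition 4(b), and contracting these ears returns $M$. ∎

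## 5. Independence polytopes

For $F\subseteq E$, let $\widehat F=F\times\{1,\dots,\delta-1\}$, and put $f(F)=(|\widehat F|+1)/\delta$. Then $f(F)$ is an integer exactly when $|F|\equiv1$, and (1) reads $|I\cap F|\le f(F)$.

Let $\mathcal F$ be an $F_\delta$-family. We first check, by Edmonds' argument, that $M_{\mathcal F}$ is a matroid. Let $I$ and $J$ satisfy (1), and suppose that no element of $J\setminus I$ can be added to $I$. Call $F\in\mathcal F$ tight if $|I\cap F|=f(F)$. As in Section 3, the union of two tight sets that meet is tight, so the maximal tight sets are disjoint. Their union $U$ contains $J\setminus I$ and satisfies $|J\cap U|\le|I\cap U|$. Hence $|J|\le|I|$, which proves the augmentation axiom.

*Proof of Theorem A.* **Sufficiency.** For an $F_\delta$-family $\mathcal F$, consider
$$R=\{x\in\mathbb R^{\widehat E}:\ x\ge0,\ \ x(\widehat F)\le f(F)\text{ for all }F\in\mathcal F\}.$$
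Since $f(\{e\})=1$, the set $R$ lies in the unit cube, and its lattice points are exactly the indicator vectors of the independent sets of the $(\delta-1)$-blow-up of $M_{\mathcal F}$.

Add a new element $*$, and put $V=\widehat E\cup\{*\}$ and
$$\mathcal C=\{\widehat F:F\in\mathcal F\}\cup\{V-a:a\in\widehat E\}.$$
This is a crossing family on $V$, because $\mathcal F$ is intersecting and $V-a$ crosses only its own subsets. Let $w$ equal $1$ on $\widehat E$, and let $w_*=-|\widehat E|$. Then $w(V)=0$, and $w(C)\equiv-1$ for all $C\in\mathcal C$.

On the hyperplane $x(V)=0$, the inequality for $V-a$ says $x_a\ge0$. So forgetting the coordinate $x_*$ is a lattice isomorphism from $Q(\mathcal C,w)$ onto $R$. By Lemma 1, $R$ is a $\delta$-Gorenstein lattice polytope. Being the convex hull of its lattice points, it is the independence polytope of the blow-up.

**Necessity.** Let $M$ be connected and loopless, with $P(M)$ $\delta$-Gorenstein. The polytope contains $0$ and all unit vectors, so each inequality $x_e\ge0$ defines a facet. The centre is therefore the all-ones vector. Put
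$$c(A)=\delta r(A)-|A|,\qquad\mathcal H=\{A:c(A)=1\}.$$
By (C2), $c(A)\ge1$ for $A\ne\emptyset$, with equality if $x(A)\le r(A)$ defines a facet. So $\mathcal H$ is intersecting by submodularity, and Edmonds' theorem gives
$$P(M)=\{x\ge0:\ x(H)\le r(H)\text{ for all }H\in\mathcal H\}.\tag{6}$$
Each $H\in\mathcal H$ is a flat, because $1\le c(\operatorname{cl}H)=1-|\operatorname{cl}H\setminus H|$.

For each $e$, the point $2\chi_e$ violates (6), so some $H\in\mathcal H$ containing $e$ has rank one. This $H$ is the parallel class of $e$, and $c(H)=1$ gives $|H|=\delta-1$. Thus $M$ is the $(\delta-1)$-blow-up of its simplification $N$, which is connected.

Flats are unions of parallel classes, so $\mathcal H=\{\widehat F:F\in\mathcal F\}$ for an intersecting family $\mathcal F$ on the ground set of $N$. We have just seen that $\mathcal F$ contains all singletons. The equation $c(\widehat F)=1$ says that $f(F)=r(\widehat F)$, so $|F|\equiv1$. Hence $\mathcal F$ is an $F_\delta$-family. By (6), the independent sets of $N$ are those satisfying (1), so $N=M_{\mathcal F}$. ∎

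**Remark.** The proof did not need to know that the members of the family correspond to facets, but this is easy to see. Let $C\in\mathcal C$ in the setting of Lemma 1. The vector $y=\chi_C/|C|-\chi_{E\setminus C}/|E\setminus C|$ satisfies $y(E)=0$, $y(C)=1$, and $y(A)<1$ for all $A\ne C$. For small $\varepsilon>0$, the point $(w+(1+\varepsilon)y)/\delta$ therefore violates only the inequality for $C$. So the members of $\mathcal C$ correspond bijectively to the facets of $Q$. In particular, $\mathcal F$ and $\mathcal G$ are determined by $M_{\mathcal F}$ and $M_{\mathcal G}$.
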